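# The volume of intersections of $p$-ellipsoids from one moment identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhos and Prochno proved a threshold theorem for the volume of the intersection of an $\ell_p^n$-ball with a $q$-ellipsoid, and a central limit theorem that decides the critical case. We derive both from one classical identity for integrals of homogeneous functions. Two real exponents give the threshold, and an imaginary exponent gives the central limit theorem. The proof uses no probabilistic representation of the ball and no multivariate limit theorem. It also needs fewer hypotheses and leads to necessary and sufficient conditions.

## 1. The theorems

Fix $p\in(0,\infty]$ and $q\in(0,\infty)$, with the convention $1/\infty=0$. Let $B_p^n$ be the unit ball of $\ell_p^n$, and put $r_{n,p}=\operatorname{vol}(B_p^n)^{-1/n}$. For each $n$ let semi-axes $\sigma_1,\dots,\sigma_n>0$ be given. They may depend on $n$. With $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$, the ball and the ellipsoid of volume one are
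$$
D_n=r_{n,p}B_p^n,\qquad \mathcal E_n=r_{n,q}(\det\Sigma)^{-1/n}\,\Sigma B_q^n .
$$
We study $V_n(t)=\operatorname{vol}(D_n\cap t\mathcal E_n)$ for $t\ge0$. A diagonal linear map reduces the intersection of a $p$-ellipsoid and a $q$-ellipsoid to this case.

The semi-axes enter through the quantities
$$
F_n=(\det\Sigma)^{1/n}\Big(\frac1n\sum_j\sigma_j^{-q}\Big)^{1/q},\qquad
a_j=\frac{\sigma_j^{-q}}{\sum_k\sigma_k^{-q}},\qquad
\delta_n=\Big(\sum_j a_j^2\Big)^{1/2},\qquad
b_n=\frac{\max_j a_j}{\delta_n}.
$$
The AM–GM inequality, the Cauchy–Schwarz inequality and the bound $\sum a_j^2\le\max a_j$ give
$$
F_n\ge1,\qquad n^{-1/2}\le\delta_n\le b_n\le1. \tag{1}
$$

Let $X_1,X_2,\dots$ be independent with density $c_p^{-1}e^{-|x|^p/p}$, where $c_p=2p^{1/p}\Gamma(1+1/p)$. For $p=\infty$ they are uniform on $[-1,1]$, and $c_\infty=2$. Put
$$
M=\mathbb E|X_1|^q,\qquad Y_j=\frac{|X_j|^q}{M},\qquad v=\operatorname{Var}Y_1,\qquad
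A=\frac{c_p\,e^{1/p}}{c_q\,e^{1/q}M^{1/q}} .
$$
Finally, let $Z_n$ be uniform on $B_p^n$, and let
$$
W_n=\frac{n^{1/p}\,\|\Sigma^{-1}Z_n\|_q}{\big(M\sum_j\sigma_j^{-q}\big)^{1/q}} .
$$
We write $\Rightarrow$ for convergence in distribution and $\Phi$ for the standard normal distribution function.

**Theorem A (threshold).** *Suppose that $F_n\to F\in[1,\infty]$ and $\delta_n\to0$. Then $V_n(t)\to0$ if $tA<F$, and $V_n(t)\to1$ if $tA>F$.*

**Theorem B (central limit theorem).** *Suppose that $b_n\to0$ (Noether's condition). If $p<\infty$, suppose also that $1/(\sqrt n\,\delta_n)\to G$. Then*
$$
\frac{W_n-1}{\delta_n}\Rightarrow\mathcal N(0,s^2),\qquad s^2=\frac v{q^2}-\frac{G^2}p ,
$$
*where the last term is $0$ for $p=\infty$. Moreover, $s>0$ unless $p=q$ and $G=1$.*

**Corollary C (critical case).** *In Theorem B, suppose further that $s>0$, that $F_n\to F<\infty$, and that $(F_n/F-1)/\delta_n\to\zeta\in[-\infty,\infty]$. Then $V_n(F/A)\to\Phi(-\zeta/s)$.*

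These statements contain both main theorems of Juhos and Prochno [5] and their corollary. Indeed, all three results in [5] assume that $F_n$ has a limit and that
$$
(\det\Sigma)^{2q/n}\,n^{-2}\sum_j\sigma_j^{-2q}=F_n^{2q}\delta_n^2\longrightarrow0. \tag{2}
$$
By (1), this implies $\delta_n\to0$. Their other hypotheses are the ones above. Their constants are also the same, as we check at the end of Section 3.

## 2. Earlier proofs, and what is new

For equal semi-axes, the threshold is due to Schechtman and Schmuckenschläger [11], and the critical case to Schmuckenschläger [13, 14]. Kabluchko, Prochno and Thäle [6, 7] extended the central limit theorem to several norms and to other measures on the ball. The results for ellipsoids are due to Juhos and Prochno [5], and I know of no other proof in that generality. A related weighted central limit theorem of Cromwell and Venker [3] treats hypersurfaces without homogeneity. It requires decay estimates for oscillatory integrals.

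The proof in [5] follows [11] and [6]. For $p<\infty$ it starts from the representation
$$
Z_n\overset d=U^{1/n}X/\|X\|_p
$$
of Schechtman–Zinn [12] and Rachev–Rüschendorf [9]. Here $X=(X_1,\dots,X_n)$, and $U$ is an independent uniform variable on $[0,1]$. The threshold follows by finding the limits of the three random factors.

The central limit theorem is harder, because numerator and denominator are dependent. The proof establishes a multivariate Lindeberg theorem and verifies its hypothesis through the smallest eigenvalue of a covariance matrix. It then uses a Skorokhod coupling and a Taylor expansion in two variables. Both theorems have a separate proof for $p=\infty$.

Here no random denominator appears. Homogeneity shows that $\mathbb E W_n^z$ is a *deterministic* multiple of $\mathbb E S_n^{z/q}$, where
$$
S_n=\sum_{j=1}^n a_jY_j
$$
is a single sum of independent variables. For imaginary $z$, these moments are the characteristic functions of the logarithms. No joint distribution has to be studied.

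The identity itself is classical. The case $z=0$ is the usual computation of $\operatorname{vol}(B_p^n)$ [8, p. 11]. Versions with real exponents appear in [1, proof of Lemma 6] and [10, Lemma 1]. It is the analytic form of the independence of radius and direction, an old device in statistics [2]. Deducing limit laws for logarithms from moment formulas involving gamma functions is also familiar; see for example [4].

What is new is the use of this identity, at imaginary exponents of size up to order $\sqrt n$, to replace the whole argument of [5]. The weaker hypotheses above and the converses in Section 4 are, to my knowledge, also new.

The only asymptotic tools in Section 3 are Stirling's formula, the one-dimensional Lyapunov central limit theorem, Slutsky's lemma and Lévy's continuity theorem.

## 3. The proof

**Lemma.** *Let $z=z_n\in\mathbb C$ satisfy $\operatorname{Re}z>-1$ and $z=O(\sqrt n)$. Then*
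$$
\mathbb E\,W_n^{z}=(1+o(1))\;e^{-z^2/(2pn)}\;\mathbb E\,S_n^{z/q}. \tag{3}
$$
*Moreover,*
$$
n^{-1/p}r_{n,p}=\frac{1+O(n^{-1}\log n)}{c_p\,e^{1/p}}. \tag{4}
$$

*Proof.* Let $N(x)=(M^{-1}\sum_j a_j|x_j|^q)^{1/q}$, so that $W_n=n^{1/p}N(Z_n)$ and $S_n=N(X)^q$. For $p=\infty$ both claims are trivial, since $Z_n\overset d=X$ and $r_{n,\infty}=1/2$.

For $p<\infty$, write
$$
e^{-\|x\|_p^p/p}=\int_0^\infty e^{-u}\,\mathbf 1\{x\in(pu)^{1/p}B_p^n\}\,du.
$$
The function $N^z$ is locally integrable, has at most polynomial growth, and is homogeneous of degree $z$. Fubini's theorem and scaling therefore give
$$
\int_{\mathbb R^n}N(x)^z e^{-\|x\|_p^p/p}\,dx=g(n+z)\int_{B_p^n}N(x)^z\,dx, \tag{5}
$$
where
$$
g(w)=\int_0^\infty(pu)^{w/p}e^{-u}\,du=p^{w/p}\,\Gamma(1+w/p)\sim\sqrt{2\pi w/p}\;(w/e)^{w/p}.
$$
The last step is Stirling's formula, valid as $|w|\to\infty$ with $\operatorname{Re}w>0$.

At $z=0$, identity (5) reads $c_p^n=g(n)\operatorname{vol}(B_p^n)$. Taking $n$-th roots gives (4). Dividing (5) by this case gives
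$$
\mathbb E\,S_n^{z/q}=\frac{g(n+z)}{n^{z/p}g(n)}\;\mathbb E\,W_n^z .
$$
Since $(n+z)\log(1+z/n)-z=z^2/(2n)+O(|z|^3/n^2)$, we have
$$
\frac{g(n+z)}{n^{z/p}g(n)}\sim\Big(1+\frac zn\Big)^{(n+z)/p}e^{-z/p}\sim e^{z^2/(2pn)} .
$$
This proves (3). ∎

The point $r_{n,p}Z_n$ is uniform on $D_n$. It lies in $t\mathcal E_n$ exactly when $r_{n,p}(\det\Sigma)^{1/n}\|\Sigma^{-1}Z_n\|_q\le t\,r_{n,q}$. Hence, using (4) for both $p$ and $q$,
$$
V_n(t)=\mathbb P\Big(W_n\le\frac{tA_n}{F_n}\Big),\qquad
A_n:=\frac{n^{-1/q}r_{n,q}}{M^{1/q}\,n^{-1/p}r_{n,p}}=A+O\Big(\frac{\log n}n\Big). \tag{6}
$$

**Proof of Theorem A.** We have $\mathbb ES_n=1$ and $\mathbb ES_n^2=1+v\delta_n^2$. Thus (3) with $z=q$ and $z=2q$ gives
$$
\mathbb E\,(W_n^q-1)^2=v\delta_n^2+o(1). \tag{7}
$$
So $W_n\to1$ in probability. Since $tA_n/F_n\to tA/F$, the theorem follows from (6). ∎

**Proof of Theorem B.** By (1), $\delta_n\to0$. We use the following form of the delta method.

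> $(*)$ If $T_n>0$ and one of $(T_n-1)/\delta_n$ and $(\log T_n)/\delta_n$ has a limit law, then the other has the same limit law.

Indeed, in either case $T_n\to1$ in probability. Since $\log x\sim x-1$ as $x\to1$, Slutsky's lemma applies.

The sum $(S_n-1)/\delta_n=\sum_j(a_j/\delta_n)(Y_j-1)$ has independent centred terms and variance $v$. The third absolute moments of its terms add up to at most $b_n\mathbb E|Y_1-1|^3\to0$. By Lyapunov's theorem and $(*)$,
$$
(\log S_n)/\delta_n\Rightarrow\mathcal N(0,v).
$$
Fix $u\in\mathbb R$ and take $z=iu/\delta_n$, which is $O(\sqrt n)$ by (1). Then (3) reads
$$
\mathbb E\,e^{iu(\log W_n)/\delta_n}
=(1+o(1))\;e^{u^2/(2pn\delta_n^2)}\;\mathbb E\,e^{i(u/q)(\log S_n)/\delta_n}. \tag{8}
$$
The right side tends to $e^{u^2G^2/(2p)}e^{-u^2v/(2q^2)}=e^{-s^2u^2/2}$. Lévy's continuity theorem and $(*)$ give $(W_n-1)/\delta_n\Rightarrow\mathcal N(0,s^2)$.

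It remains to see when $s>0$. This is clear for $p=\infty$. For $p<\infty$, integration by parts gives $\mathbb E|X_1|^{r+p}=(r+1)\mathbb E|X_1|^r$ for $r\ge0$. Hence
$$
\operatorname{Var}|X_1|^p=p,\qquad \operatorname{Cov}(Y_1,|X_1|^p)=q. \tag{9}
$$
By Cauchy–Schwarz, $v/q^2\ge1/p$. Equality requires $|X_1|^q$ to be an affine function of $|X_1|^p$, that is, $p=q$. Since $G\le1$ by (1), the claim follows. ∎

**Proof of Corollary C.** By (6), $V_n(F/A)=\mathbb P\big((W_n-1)/\delta_n\le x_n\big)$, where
$$
x_n=\frac F{F_n}\left(\frac{A_n/A-1}{\delta_n}-\frac{F_n/F-1}{\delta_n}\right).
$$
The first term in the bracket is $O(n^{-1/2}\log n)$, by (1) and (6). So $x_n\to-\zeta$, and Theorem B gives the limit $\Phi(-\zeta/s)$. ∎

**The constants as written in [5].** The variance is stated there as
$$
\frac v{q^2}-\frac{2\operatorname{Cov}(Y_1,|X_1|^p)\,G^2}{pq}+\frac{G^2}p,
$$
with the last two terms absent for $p=\infty$. By (9), this is our $s^2$. The constant $A_{p,q}$ of [5] is defined as $\lim A_n$, so it equals $A$. Inserting $M=p^{q/p}\Gamma(\frac{q+1}p)/\Gamma(\frac1p)$ for $p<\infty$, and $M=1/(q+1)$ for $p=\infty$, gives the closed forms
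$$
A=\frac{\Gamma(1+\frac1p)^{1+1/q}\,e^{1/p-1/q}}{\Gamma(1+\frac1q)\,\Gamma(\frac{q+1}p)^{1/q}}\Big(\frac pq\Big)^{1/q}\quad(p<\infty),
\qquad
A=\frac1{\Gamma(1+\frac1q)}\Big(\frac{q+1}{qe}\Big)^{1/q}\quad(p=\infty).
$$

## 4. The exact hypotheses

This section is not needed for the results above. Formula (3) holds for arbitrary semi-axes and can be read in both directions, so it also shows which hypotheses are necessary.

**Proposition D.**

1. *Let $F_n\to F\in[1,\infty]$. The conclusion of Theorem A holds for all $t$ if and only if $F=\infty$ or $\delta_n\to0$.*
2. *If $(W_n-1)/\delta_n$ converges in distribution to a nondegenerate centred normal law, then the hypotheses of Theorem B hold.*

*Proof.* **Part 1.** Since $S_n$ is a convex combination of the $Y_j$, we have $\mathbb ES_n^r\le\mathbb EY_1^r$ whenever $r<0$ or $r\ge1$.

Let $F=\infty$. As $\mathbb E|X_1|^{-1/2}<\infty$, formula (3) with $z=-1/2$ shows that $\mathbb EW_n^{-1/2}$ is bounded. By (6) and Markov's inequality,
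$$
V_n(t)\le(tA_n/F_n)^{1/2}\,\mathbb EW_n^{-1/2}\longrightarrow0 .
$$

Let $F<\infty$. Sufficiency of $\delta_n\to0$ is Theorem A. Conversely, if its conclusion holds for all $t$, then $W_n\to1$ in probability by (6). Formula (3) with $z=3q$ shows that $\mathbb EW_n^{3q}$ is bounded. By uniform integrability, $\mathbb E(W_n^q-1)^2\to0$. Now (7), which holds for arbitrary semi-axes, gives $\delta_n\to0$.

**Part 2.** Let the limit be $\mathcal N(0,\tau^2)$ with $\tau>0$. This law is unbounded below, while $(W_n-1)/\delta_n\ge-1/\delta_n$. Hence $\delta_n\to0$.

The sequences $b_n$ and $1/(\sqrt n\,\delta_n)$ lie in $[0,1]$. Take any subsequence along which they converge, say to $b$ and $G$. By (8) and $(*)$, the variables $(S_n-1)/\delta_n$ have a normal limit along this subsequence. Splitting off a term of largest weight, write
$$
(S_n-1)/\delta_n=b_n(Y_{j(n)}-1)+R_n .
$$
Here $R_n$ is independent of $Y_{j(n)}$, is centred, and has variance at most $v$. Along a further subsequence, $R_n\Rightarrow R$. So $b(Y_1-1)+R$ is normal, where $R$ is taken independent of $Y_1$.

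Cramér's decomposition theorem states that independent summands of a normal variable are normal or constant. Since $Y_1$ is nonnegative and not constant, $b=0$. This proves $b_n\to0$.

The proof of Theorem B now applies along each such subsequence and gives $\tau^2=v/q^2-G^2/p$. For $p<\infty$ this determines $G$, so $1/(\sqrt n\,\delta_n)$ converges. ∎

For example, let $\sigma_j=j^\alpha$ with $\alpha\ge1/q$. Condition (2) fails in this case, as noted in [5]. However, $n!\ge(n/e)^n$ gives
$$
F_n^q\ge e^{-\alpha q}\,n^{\alpha q-1}\sum_{j\le n}j^{-\alpha q}\longrightarrow\infty.
$$
So $V_n(t)\to0$ for every $t$.
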